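\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cobar}{\operatorname{\Omega}}
\newcommand{\cofrob}{\mathrm{co}\mathbf{Frob}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\fieldk}{\mathbf{k}}
\newcommand{\sym}[1]{\langle #1\rangle}

\begin{document}

\title{Algebras over $\cobar(\cofrob)$: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drummond-Cole, Terilla and Tradler identified the algebras over the
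properad $\cobar(\cofrob)$ with odd, square zero elements of a Weyl
algebra. We give a short proof of their theorem, for an arbitrary
graded vector space, by counting the ways to number the legs of a
graph with two vertices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is a short proof of Theorem \ref{T:main}, due to
Drummond-Cole, Terilla and Tradler \cite[Theorem 4.10]{DTT}, which
matches two kinds of structure on a graded vector space $V$. The first
is an element $H$ of degree $-1$ in the Weyl algebra $W(V)$, each of
whose terms has at least one input and one output, such that
$H\star H=0$. Such elements occur in symplectic field theory
\cite{EGH}. The second is an action of $\cobar(\cofrob)$, the cobar
construction of the Frobenius coproperad. Up to a shift, this is now
called an $\mathrm{IBL}_\infty$ structure. We use the definitions of
\cite{DTT}, recalled in Sections \ref{S:sym}, \ref{S:Weyl} and
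\ref{S:properads}, and put no finiteness condition on $V$.

Here is the argument in outline. For each number $r$ of inputs, number
$t$ of outputs, and genus $g$, an algebra over $\cobar(\cofrob)$
satisfies one relation $R=0$. The map $R:T^rV\to T^tV$ is a sum over
graphs with two vertices and numbered legs. It is invariant under
permutations, so it vanishes exactly when the map $S^rV\to S^tV$ that
it induces on symmetric powers vanishes. The individual terms of $R$
are not invariant, but each of them also induces a map
$S^rV\to S^tV$, and \emph{that map does not depend on the numbering of
the legs}. Hence the numberings need only be counted, and the theorem
comes down to the identity
\begin{equation}\label{E:identity}
\frac{1}{t!\,k!}\binom{t}{n}=\frac{1}{n!\,k!\,(j-k)!}
=\frac{1}{n!\,j!}\binom{j}{k}\qquad\text{for } t=n+j-k.
\end{equation}

The correspondence itself, including its normalization and the device
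of treating the differential as one more operation, is taken from
\cite{DTT}. The proof given there travels in the opposite direction:
it lifts each term of the star product to the tensor algebra and
expands it as a sum over shuffles and unshuffles. That expansion,
\cite[Proposition A.4]{DTT}, is obtained from two lemmas on partial
symmetrization and two large commutative diagrams. None of this is
needed here. Several later treatments pass through a general theory.
Campos, Merkulov and Willwacher \cite{CMW}, and Merkulov and Willwacher
\cite[Section 2.4]{MW}, view the algebra structures as Maurer--Cartan
elements of the deformation complex of \cite{MeV}, and then describe
that complex by power series with a bracket of Moyal type. Hoffbeck,
Leray and Vallette \cite[Proposition 6.10]{HLV} derive the relations
from twisting morphisms. Closest to our argument is that of Doubek,
Jur\v{c}o and Peksov\'a \cite[Theorem 34]{DJP}. Following Barannikov
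\cite{B}, they obtain a master equation for a general cobar
construction, move it from invariants to coinvariants, and interpret
the result by differential operators. We use the same standard passage
to coinvariants. Our observation is that, when it is applied term by
term to the defining relations, it leaves only the count
\eqref{E:identity}. The proof therefore needs no shuffle identities, no
deformation complex, and no coordinates or differential operators.

The terminology of the theorem presupposes that $\cofrob$ is a
coproperad and that $\star$ is the usual Weyl product. Our proof uses
neither fact. So that nothing rests on the lengthy verifications in
\cite{DTT}, Appendix \ref{A:definitions} proves each of them briefly.

\section{Symmetric and tensor algebras}\label{S:sym}
Throughout, $V$ is a graded vector space over a field $\fieldk$ of
characteristic zero, and differentials have degree $-1$. Tensor
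products of maps, and the action of the symmetric group $\sS_r$ on
$T^rV=V^{\otimes r}$, follow the Koszul sign rule. Write
$s:T^rV\to S^rV$ for the projection to the symmetric power, and define
$\iota:S^rV\to T^rV$ by
$\iota s=\frac{1}{r!}\sum_{\sigma\in\sS_r}\sigma$. Every linear map
$\varphi:T^rV\to T^tV$ induces a map
\[
\sym{\varphi}=s\varphi\iota:S^rV\to S^tV.
\]
Call $\varphi$ \emph{symmetric} if $\tau\varphi\sigma=\varphi$ for all
$\sigma\in\sS_r$ and $\tau\in\sS_t$.

\begin{lemma}\label{L:sym}
\textup{(a)} For any $\varphi$ and any permutations $\sigma,\tau$, we
have $\sym{\tau\varphi\sigma}=\sym{\varphi}$.

\textup{(b)} The assignment $\varphi\mapsto\sym{\varphi}$ is a linear
bijection from the symmetric maps onto $\hom(S^rV,S^tV)$, with inverse
$f\mapsto\iota fs$.
\end{lemma}
\begin{proof}
The equations $s\tau=s$ and $\sigma\iota=\iota$ give (a), and show that
$\iota fs$ is symmetric. We have $\sym{\iota fs}=f$ because
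$s\iota=\id$. For symmetric $\varphi$ we have
$\iota\sym{\varphi}s=\varphi$ because $\iota s$ is an average of
permutations.
\end{proof}

\begin{definition}[{\cite[Definition 2.1]{DTT}}]\label{D:gluing}
Let $\varphi:T^mV\to T^nV$ and $\psi:T^iV\to T^jV$. For
$0\le k\le\min(m,j)$, their gluing along $k$ factors is
\[
\varphi\circ_k\psi=(\varphi\otimes\id^{\otimes j-k})
(\id^{\otimes m-k}\otimes\psi).
\]
Maps between symmetric powers are glued by the rule
\begin{equation}\label{E:gluing}
\sym{\varphi}\circ_k\sym{\psi}
=\binom{m+i-k}{i}\binom{j}{k}\sym{\varphi\circ_k\psi}
\qquad(\varphi,\psi\text{ symmetric}).
\end{equation}
For larger $k$, both gluings are zero.
\end{definition}

\section{The Weyl algebra}\label{S:Weyl}
Put $SV=\bigoplus_{r\ge0}S^rV$ and $\widehat{SV}=\prod_{r\ge0}S^rV$, and
let $\hbar$ be a variable of degree zero.

\begin{definition}[{\cite[Definition 3.1]{DTT}}]
The \emph{Weyl algebra} $W(V)=\hom(SV,\widehat{SV})[[\hbar]]$ consists
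of the formal sums
\[
H=\sum_{r,t,g\ge0}H_{r,t,g}\,\hbar^g,\qquad H_{r,t,g}:S^rV\to S^tV.
\]
Its product is $H\star H'=\sum_{k\ge0}\hbar^k\,H\circ_kH'$, where
$\circ_k$ is extended $\fieldk[[\hbar]]$-bilinearly, component by
component.
\end{definition}

Each component of $H\star H'$ is a finite sum. We call $H$
\emph{reduced} if $H_{r,t,g}=0$ whenever $r=0$ or $t=0$. That $H$ be
reduced is the standing hypothesis of \cite[Section 1]{DTT}.

The next lemma removes the disconnected terms from $H\star H$. The same
cancellation appears in \cite[Section 2]{CFL}.

\begin{lemma}\label{L:zero}
If $H\in W(V)$ has degree $-1$, then $H\circ_0H=0$.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be odd symmetric maps with $m$ and $i$ inputs.
Then $\varphi\circ_0\psi=\varphi\otimes\psi$, and
$\psi\otimes\varphi=-\tau(\varphi\otimes\psi)\sigma$, where $\sigma$ and
$\tau$ exchange the two blocks of factors. Since
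$\binom{m+i}{i}=\binom{m+i}{m}$, Lemma \ref{L:sym}(a) gives
$\sym{\psi}\circ_0\sym{\varphi}=-\sym{\varphi}\circ_0\sym{\psi}$.
Summing over pairs of components of $H$ yields
$H\circ_0H=-H\circ_0H$.
\end{proof}

\section{Properads and coproperads}\label{S:properads}
We follow \cite{V} for the language of properads. Only definitions are
needed, among them that of a free properad: it is spanned by connected
graphs whose vertices are decorated by generators, and a morphism out
of it amounts to an equivariant map on the generators.

\subsection{Notation for graphs}
A \emph{type} is a triple $(r,t,g)$ of integers with $r,t\ge1$ and
$g\ge0$, recording inputs, outputs and genus. The type $(1,1,0)$ is
called \emph{trivial}.

Our \emph{graphs} are finite, connected and directed, and have no
directed cycles. Their input legs are numbered $1,\dots,r$ and their
output legs $1,\dots,t$. Each vertex has at least one input, at least
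one output, and an assigned genus, so it has a type. The graph itself
has type $(r,t,g)$, where $g$ is its first Betti number plus the genera
of its vertices. Isomorphisms preserve all these data, and graphs are
always counted up to isomorphism. In an \emph{$\ell$-level graph} the
vertices lie on $\ell$ levels, each edge descends one level, the input
legs meet the top level, and the output legs meet the bottom level.

A graph with two vertices has an upper vertex of some type $(i,j,a)$, a
lower vertex of some type $(m,n,b)$, and $k$ edges running from the
upper to the lower. We call these seven numbers its \emph{shape}. The
shapes that occur in type $(r,t,g)$ are the finitely many that satisfy
\begin{equation}\label{E:shape}
\begin{gathered}
r=m+i-k,\qquad t=n+j-k,\qquad g+1=a+b+k,\\
1\le k\le\min(m,j).
\end{gathered}
\end{equation}
To specify a graph of a given shape is to say which $i$ input legs meet
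the upper vertex and which $n$ output legs meet the lower one. Thus
\begin{equation}\label{E:count}
\text{each shape is shared by exactly }\binom{r}{i}\binom{t}{n}
\text{ graphs.}
\end{equation}

\subsection{The coproperad $\cofrob$}
The $\sS$-bimodule $\cofrob$ has one basis element
$\mathbf{1}_{r,t,g}$ for each type, of degree zero and fixed by
$\sS_r$ and $\sS_t$. Consequently the two-level graphs form a basis of
the connected composition product $\cofrob\boxtimes_c\cofrob$. The
counit is the projection onto the trivial type, and the decomposition
map is defined in \cite[Section 4.2]{DTT} by
\begin{equation}\label{E:Delta}
\Delta\mathbf{1}_{r,t,g}=\sum_G\frac{1}{\prod_{u,v}e(u,v)!}\;G.
\end{equation}
Here $G$ runs over the two-level graphs of type $(r,t,g)$, and $e(u,v)$
is the number of edges from a top vertex $u$ to a bottom vertex $v$.

\subsection{The properad $\cobar(\cofrob)$}
The cobar construction $\cobar(\cofrob)$ is the free properad on
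invariant generators $c_{r,t,g}$ of degree $-1$, one for each
nontrivial type. Its differential $\partial$ is the derivation obtained
by keeping the terms of \eqref{E:Delta} with exactly two nontrivial
vertices and erasing their trivial vertices.

In such a term there is one nontrivial vertex on each level: if one
level were entirely trivial, connectedness would allow just one vertex
on the other. Connectedness also forbids an edge between two trivial
vertices. So the trivial vertices merely subdivide the input legs of
the lower nontrivial vertex and the output legs of the upper one.
Therefore
\begin{equation}\label{E:partial}
\partial c_{r,t,g}=\sum_G\frac{1}{k(G)!}\;G,
\end{equation}
where $G$ runs over the graphs of type $(r,t,g)$ with two vertices,
both nontrivial, and $k(G)$ is the number of edges. As in
\cite[Section 4.4]{DTT}, the sign of $G$ is fixed by writing the
generator at the lower vertex first.

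\subsection{Algebras over $\cobar(\cofrob)$}
An \emph{algebra structure} on $V$ consists of a differential $d$ on
$V$ and a morphism of differential graded properads
$\varphi:\cobar(\cofrob)\to\End(V)$. Here $\End(V)$ is made up of the
spaces $\hom(T^rV,T^tV)$, with differential
$D\psi=d\psi-(-1)^{|\psi|}\psi d$, where $d$ acts on a tensor power as
the sum of its actions on the factors. We record such a structure by
the maps
\[
\varphi_{1,1,0}=-d,\qquad
\varphi_{r,t,g}=\varphi(c_{r,t,g})\quad\text{for nontrivial }(r,t,g).
\]

\begin{theorem}[Drummond-Cole, Terilla, Tradler]\label{T:main}
For every graded vector space $V$, the formula
\begin{equation}\label{E:H}
H_{r,t,g}=\frac{1}{t!}\sym{\varphi_{r,t,g}}
\end{equation}
defines a bijection from the $\cobar(\cofrob)$-algebra structures on
$V$ to the reduced elements $H\in W(V)$ of degree $-1$ that satisfy
$H\star H=0$.
\end{theorem}

\begin{proof}
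By Lemma \ref{L:sym}(b), formula \eqref{E:H} matches the reduced
elements $H$ of degree $-1$ with the families of symmetric maps
$\varphi_{r,t,g}$ of degree $-1$, indexed by all types. By freeness,
such a family is the same as a map $d=-\varphi_{1,1,0}$ together with a
morphism of graded properads $\varphi:\cobar(\cofrob)\to\End(V)$. We
show that the remaining conditions on the two sides are equivalent to
the same equations.

Composing the maps of the family along a two-vertex graph $G$ gives
\begin{equation}\label{E:value}
\varphi(G)=\tau\,(\varphi_{m,n,b}\circ_k\varphi_{i,j,a})\,\sigma,
\end{equation}
where the indices are the shape of $G$ and the permutations
$\sigma,\tau$ account for the numbering of its legs. Put
\[
R_{r,t,g}=\sum_G\frac{1}{k(G)!}\,\varphi(G),
\]
summed over \emph{all} two-vertex graphs of type $(r,t,g)$, trivial
vertices allowed.

Both vertices are trivial precisely when the type is trivial, and
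$R_{1,1,0}=d^2$. In any other type, the graphs with a trivial vertex
apply $-d$ to one output or one input of $\varphi_{r,t,g}$, once in
each position, and so contribute $-D\varphi_{r,t,g}$. By
\eqref{E:partial},
\[
R_{r,t,g}=\varphi(\partial c_{r,t,g})-D\varphi(c_{r,t,g}).
\]
Since $\partial$ and $D$ are derivations, the family is an algebra
structure if and only if every $R_{r,t,g}$ vanishes. Renumbering the
legs permutes the terms of $R_{r,t,g}$, so this map is symmetric. By
Lemma \ref{L:sym}(b), it vanishes if and only if $\sym{R_{r,t,g}}$
does.

By \eqref{E:value} and Lemma \ref{L:sym}(a), the map $\sym{\varphi(G)}$
depends only on the shape of $G$. Using first the count
\eqref{E:count}, then the identity \eqref{E:identity}, and then the
definitions \eqref{E:gluing} and \eqref{E:H}, we get
\begin{align*}
\frac{1}{t!}\sym{R_{r,t,g}}
&=\sum\frac{1}{t!\,k!}\binom{r}{i}\binom{t}{n}
  \sym{\varphi_{m,n,b}\circ_k\varphi_{i,j,a}}\\
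&=\sum\frac{1}{n!\,j!}\binom{r}{i}\binom{j}{k}
  \sym{\varphi_{m,n,b}\circ_k\varphi_{i,j,a}}
 =\sum H_{m,n,b}\circ_kH_{i,j,a},
\end{align*}
where the sums run over the shapes \eqref{E:shape}. Multiply by
$\hbar^{g+1}=\hbar^{a+b+k}$ and add over all types. Every shape occurs
exactly once, so
\[
\sum_{r,t,g}\frac{\hbar^{g+1}}{t!}\sym{R_{r,t,g}}
=\sum_{k\ge1}\hbar^k\,H\circ_kH=H\star H,
\]
the last equality by Lemma \ref{L:zero}. Different types contribute to
different components of $W(V)$. Hence $H\star H=0$ if and only if every
$\sym{R_{r,t,g}}$ vanishes.
\end{proof}

\begin{remark}
The standing hypothesis that $H$ is reduced cannot be dropped. If $V$
is a line in degree $-1$, then $S^rV=0$ for $r\ge2$, and the only
algebra structure on $V$ is zero. Yet every $q\in V=\hom(S^0V,S^1V)$
has degree $-1$ and satisfies $q\star q=0$.
\end{remark}

\appendix
\section{The two definitions in detail}\label{A:definitions}
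This appendix is not used in the proof of Theorem \ref{T:main}. It
supplies the two background facts mentioned in the introduction. The
first is \cite[Proposition 4.9]{DTT}, and follows from the familiar
principle that a graph should be weighted by the inverse of its number
of automorphisms.

\begin{proposition}
Formula \eqref{E:Delta} makes $\cofrob$ a coproperad.
\end{proposition}
\begin{proof}
In each type there is exactly one two-level graph whose top level is
entirely trivial, and exactly one whose bottom level is. Both have
coefficient $1$, which gives the counit axioms.

Every vertex of a two-level graph $G$ carries a numbered leg, so an
automorphism can only permute parallel edges. The coefficient in
\eqref{E:Delta} is therefore $1/|\Aut G|$. We claim that every
three-level graph $K$ of type $(r,t,g)$ has coefficient $1/|\Aut K|$ in
$(\id\boxtimes_c\Delta)\Delta\mathbf{1}_{r,t,g}$, where the second
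decomposition is applied to the top level.

Let $K_u$ be the connected components of the upper two levels of $K$,
and let $G$ be the two-level graph obtained by contracting each $K_u$
to a vertex $u$ of the same type. Only the term $G/|\Aut G|$ can
contribute to $K$. Decomposing its top vertices replaces $G$ by
$\sum_L G(L)/\prod_u|\Aut L_u|$. Here $L=(L_u)$ runs over the families
in which $L_u$ is an isomorphism class of two-level graphs of the type
of $u$, with legs labelled by the half-edges at $u$, and $G(L)$ is the
result of inserting each $L_u$ at $u$. The group $\Aut G$ acts on these
families by relabelling legs, and an isomorphism $K\to G(L)$ is the
same as an element $\alpha\in\Aut G$ together with isomorphisms
$\alpha K_u\to L_u$. So the families that give $K$ form the orbit of
$(K_u)$, and the stabilizer $\Gamma$ of $(K_u)$ satisfies
$|\Aut K|=|\Gamma|\prod_u|\Aut K_u|$. The coefficient of $K$ is thus
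\[
\frac{1}{|\Aut G|}\cdot\frac{|\Aut G|}{|\Gamma|}\cdot
\frac{1}{\prod_u|\Aut K_u|}=\frac{1}{|\Aut K|}.
\]
Turning the graphs upside down gives the same coefficient in
$(\Delta\boxtimes_c\id)\Delta\mathbf{1}_{r,t,g}$, so $\Delta$ is
coassociative.
\end{proof}

The second fact plays the role of \cite[Lemma 3.2]{DTT}: the product
$\star$ is the composition of normally ordered differential operators.
Let $\mu$ be the product of the bialgebra $SV$, and $\delta$ its
coproduct, for which $V$ is primitive. Extend a map $f:S^iV\to S^jV$ by
zero to $SV$, and put
\[
\widehat f=\hbar^i\,\mu(\id\otimes f)\delta
=\hbar^i\,\mu(f\otimes\id)\delta.
\]
Up to the power of $\hbar$, these are the operators of
\cite[Sections 2 and 7]{CFL}; for the use of convolution in this
subject, see \cite{MaV}. A vector $q\in\hom(S^0V,S^1V)$ acts by
multiplication, and a covector $p\in\hom(S^1V,S^0V)$ acts as $\hbar$
times the derivation extending it. Because of the factor $\hbar^i$, the
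sum $\widehat H=\sum\hbar^g\widehat{H_{r,t,g}}$ is a well defined
operator on $\widehat{SV}[[\hbar]]$ for every $H\in W(V)$.

\begin{proposition}
The map $H\mapsto\widehat H$ is injective and takes $\star$ to
composition. In particular, $\star$ is associative and
$p\star q-(-1)^{|p||q|}q\star p=\hbar\,p(q)$.
\end{proposition}
\begin{proof}
If $i$ is the least number of inputs of a nonzero component of $H$,
then $\widehat H=\hbar^iH\neq0$ on $S^iV$. This proves injectivity.

The component $\delta_{a,b}:S^{a+b}V\to S^aV\otimes S^bV$ of $\delta$ is
$\binom{a+b}{a}(s\otimes s)\iota$, and $s=\mu(s\otimes s)$. So the two
binomial coefficients in \eqref{E:gluing} are absorbed by two
coproducts: for $F:S^mV\to S^nV$ and $f:S^iV\to S^jV$,
\[
F\circ_kf=\mu\,(F\mu\otimes\id)\,(\id\otimes\delta_{k,j-k}f)\,
\delta_{m-k,i}.
\]
We compute in Sweedler's notation, with the Koszul signs understood.
Since $\delta$ is multiplicative and $SV$ is commutative and
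cocommutative,
\begin{align*}
\widehat F\widehat f(x)
&=\hbar^{m+i}\,F\bigl(x_{(1)}f(x_{(3)})_{(1)}\bigr)\,
  x_{(2)}\,f(x_{(3)})_{(2)}\\
&=\hbar^{m+i}\,x_{(1)}\,F\bigl(x_{(2)}f(x_{(3)})_{(1)}\bigr)\,
  f(x_{(3)})_{(2)}
 =\hbar^{m+i}\sum_kx_{(1)}\,(F\circ_kf)(x_{(2)}).
\end{align*}
As $F\circ_kf$ has $m+i-k$ inputs, the last expression is
$\sum_k\hbar^k\,\widehat{F\circ_kf}(x)=\widehat{F\star f}(x)$.
\end{proof}

\end{document}
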